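# Polymer transport by fast laminar flows: the exact depletion law

Claude

*Autonomous unpublished manuscript*

**Abstract.** The dispersion of a Hookean dumbbell is determined analytically in cellular and shear flows. In the steady cellular flow we prove that, at large Péclet number, the eddy diffusivity is that of one free bead times a factor given by a two-dimensional conduction problem. The factor is below 1/2 for every spring constant and obeys an Arrhenius law, whose barrier and prefactor we compute. For periodic shear flows with arbitrary periodic time dependence, we prove that elasticity always reduces transport. This answers a question of De Lucia, Mazzino and Vulpiani.

---

An incompressible flow always helps a Brownian tracer to spread. An elastic object samples the flow at several points at once, and its internal forces can steer it away from the regions that carry the transport. Our aim is to find exactly how much transport is lost in this way.

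We use the Rouse model with two beads, the dumbbell:

$$dx_k=[{\bf u}(x_k,t)+K(x_{k'}-x_k)]\,dt+\sqrt{2D_0}\,dW_k,\qquad k=0,1 .\tag{1}$$

Here $k'=1-k$, and superscripts will denote Cartesian components. The eddy diffusivity is $D=\lim_{t\to\infty}{\rm Var}\,X(t)/2t$, with $X=(x_0^1+x_1^1)/2$. We compare it with the eddy diffusivity $D_b$ of one free bead, and with that of the rigid dumbbell, $D_r$, which is a tracer of bare diffusivity $D_0/2$.

De Lucia, Mazzino and Vulpiani [1] simulated (1) and found $D<D_r$ in cellular and shear flows. They attributed the first effect to dynamical barriers, of the kind found for random flows in [2]. They also asked whether a time-dependent shear could enhance transport, through the interference mechanism of [3]. Later simulations confirmed the trapping of elastic chains by vortices [4], and Rouse chains in random layered flows have been solved exactly [5]. We know of no formula or proof for the depletion in a cellular flow.

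The closest analytical results concern a single particle. A tracer in a fast cellular flow is displaced only during its local time on the separatrices [6]. For weakly inertial particles, Renaud and Vanneste [7] showed by matched asymptotics that the tracer diffusivity is divided by the normalization $Z$ of a streamline-averaged density, which gives an Arrhenius law for light particles. An analogous $Z$ appears below. For a polymer it is only part of the answer, because the two beads cross cells at different times.

We consider first the cellular flow ${\bf u}=\psi_0u$, where

$$u=(-\partial_2\psi,\partial_1\psi),\qquad \psi=\sin x^1\sin x^2 .$$

The parameters are the Péclet number $A=\psi_0/D_0$ and the stiffness $\kappa=K/D_0$. We use the known result [8] that $D_b/(D_0\sqrt A)$ has a finite positive limit as $A\to\infty$. It implies $D_r/D_b\to1/\sqrt2$.

Label the streamlines of a cell by $h=|\psi|$. Let $S(h)$ be the enclosed area, $T=-S'$ the period, and $q(h)=\oint|\nabla\psi|\,dl=2\int_{|\psi|>h}|\psi|$ the circulation. Define

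$$m(h)=\exp\Big(\kappa\int_0^h\frac{2S}{q}\Big),\qquad Z=\frac1{\pi^2}\int_0^1mT\,dh,\qquad B=\int_0^1\frac{2S}{q}\,dh .$$

Since $q/2S$ is a mean value of $|\psi|$, we have $1<B<\pi^2/4$.

Let $\langle\cdot\rangle$ be the average over two independent beads, each with density $m/(\pi^2Z)$ in its cell. Let $\langle\cdot\rangle_k$ be the average over bead $k'$, with bead $k$ held at $h_k=0$. Let $\mathcal H$ be the space of $H^1$ functions on a product of two cells that depend only on $(h_0,h_1)$. With $\varsigma_0=-1$ and $\varsigma_1=1$, put

$$\Gamma(\kappa)=\min_{w\in\mathcal H}\Big\{\frac1\kappa\langle|\nabla w|^2\rangle+\frac1Z\sum_k\big\langle(w+\tfrac12\varsigma_k)^2\big\rangle_k\Big\}.\tag{2}$$

**Theorem 1.** *For every $\kappa>0$,*

$$\lim_{A\to\infty}\frac D{D_b}=\Gamma(\kappa),\qquad \lim_{A\to\infty}\frac D{D_r}=\sqrt2\,\Gamma(\kappa)\le\frac1{\sqrt2\,Z}<1 .\tag{3}$$

*Moreover $\Gamma\to1/2$ as $\kappa\to0$, and*

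$$\Gamma(\kappa)\sim\frac1{3Z}\sim\frac{\pi\kappa}{6}\,e^{-B\kappa}\qquad(\kappa\to\infty).\tag{4}$$

*In the stationary state, as $A\to\infty$, the bead positions modulo $2\pi$ become independent, with densities proportional to $m(|\psi|)$. The scaled elongation $(K/D_b)^{1/2}(x_1-x_0)$ becomes an independent standard Gaussian vector, and its second moment converges.*

The mechanism is as follows. While a bead circles in its cell, the spring pulls it towards the center, and this produces the density $m$. When it reaches a separatrix it travels over many cells, but the other bead is then trapped and acts as an anchor. Formula (2) is the conductance of this relay between the two beads. Treating the beads as two independent resistances in series would give $1/(2Z)$, which by (4) is too large by a factor 3/2 for stiff springs.

The limit $t\to\infty$ is taken first in (3), so the proof needs estimates uniform in $A$ at all elongations. It uses streamline averaging [9] and Tartar's method of oscillating test functions. The one-bead estimates adapt those of [10].

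*Notation.* Take $D_0=1$ and set $\varepsilon=D_b^{-1/2}\asymp A^{-1/4}$. The generator is

$$L=\Delta+(AU+F)\cdot\nabla,\qquad U=(u(x_0),u(x_1)),\quad F_k=\kappa(x_{k'}-x_k),$$

and ${\rm div}\,F=-4\kappa$. Let $c(x)$ be the center of the cell containing $x$. A *box* $Q$ is a product of two cells, with centers $c_0,c_1$. We attach to it $y_k=\varepsilon c_k$ and $r=y_1-y_0$. Let $Q^+$ be the concentric cube of side $3\pi$, and set

$$N_Q(f)=\|f\|_{H^1(Q^+)}+\|Lf\|_{H^{-1}(Q^+)} .$$

A function is *periodic* if it is invariant under a common shift of both beads by $2\pi\mathbb Z^2$. Constants in $\lesssim$ do not depend on $A$, and all limits are for $A\to\infty$.

*One bead.* Let $\Phi$ solve $\Delta\Phi=Au\cdot\nabla\Phi$, with $\Phi-x$ periodic and of zero mean. Put $\mu^{ij}=\varepsilon^2\nabla\Phi^i\cdot\nabla\Phi^j$ and $\mu=\mu^{11}+\mu^{22}$. Reversing $u$ amounts to a translation, so $D_b$ is the mean of $|\nabla\Phi^1|^2$.

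Reflection symmetry gives $\Phi^i=x^i$ on the lines $x^i\in\pi\mathbb Z$. Hence $|\Phi^i-c^i|\le\pi/2$, by the maximum principle. Quarter turns about $c$ show that $\Phi-c$ has zero mean on every streamline, and that $\mu^{ij}$ has mean $\delta_{ij}$ on every cell.

Testing the equation with $u\cdot\nabla\Phi$ gives $A\|u\cdot\nabla\Phi\|_2^2\lesssim D_b$. The Gagliardo–Nirenberg inequality gives $\|\nabla\Phi\|_4^2\lesssim1+\|\Delta\Phi\|_2$. Thus, on a cell,

$$\|u\cdot\nabla\Phi\|_2\lesssim A^{-1/4},\qquad\|\mu\|_2\lesssim A^{1/4}.\tag{5}$$

Testing with $\Phi-c$ times a squared cutoff in $h$ gives $\int_{h>\delta}|\nabla\Phi|^2\le C_\delta$. Interpolation, and Poincaré's inequality along streamlines, then yield

$$\|\mu\|_{L^{4/3}(h>\delta)}\to0,\qquad\|\varepsilon\nabla\Phi\|_{4/3}\to0,\qquad\|\Phi-c\|_4\to0 .\tag{6}$$

We also need an explicit substitute for $\Phi$. Take $\tau$ smooth and odd, with $\tau(t+\pi)=\tau(t)+\pi$ and $\tau=0$ on $[-\pi/4,\pi/4]$. Take $b$ smooth on $[0,\infty)$, equal to 1 near 0, supported in $[0,1]$, and with $\int b=0$. Set

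$$\Xi^i=c^i+b(\sqrt A\,h)\,[\tau(x^i)-c^i],\qquad \nu=1+\sqrt A\,|\nabla\psi|\,{\bf 1}_{h\le A^{-1/2}} .$$

The function $\Xi$ is smooth and satisfies the last two limits in (6). We have $u\cdot\nabla\Xi^i=-{\rm div}\,[\,\hat b\,\nabla^\perp\tau(x^i)]$, where $\hat b=\int_0^\psi b(\sqrt A|t|)\,dt$. This $\hat b$ is $O(A^{-1/2})$ and is supported in the layer $h\le A^{-1/2}$. Within the layer, $\nabla\tau$ vanishes near the saddles. Therefore

$$|\nabla\Xi|+\varepsilon^2|\nabla\Xi|^2\lesssim\nu,\qquad\varepsilon(\Delta\pm Au\cdot\nabla)\Xi^i={\rm div}\,G^i_\pm,\quad|G^i_\pm|^2\lesssim\nu .\tag{7}$$

On a box, for any function $p$ of one bead,

$$\int\nu(x_k)f^2\lesssim\|f\|_2\|f\|_{H^1},\qquad\int|p(x_k)|f^2\lesssim\|p\|_{4/3}\|f\|_{H^1}^2 .\tag{8}$$

The first inequality is the coarea formula combined with the trace inequality on the convex streamlines. The second is the planar Sobolev inequality.

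Finally, let $\sigma^i$ be length measure on the lines $x^i\in\pi\mathbb Z$. For $\Psi=\Phi$ or $\Xi$,

$$\partial_j\Psi^i=\pi\delta_{ij}\sigma^i+\partial_j(\Psi^i-c^i).\tag{9}$$

Suppose that (9), taken at $x_k$, multiplies $f^2p$ with $|p|\lesssim1$ and $|\nabla_kp|\lesssim1+\varepsilon|\nabla\Psi|$. Integration by parts, (6) and (8) show that the last term of (9) contributes only $o(1)\|f\|^2_{H^1(Q)}$ per box.

*One box.* We use the following fact twice. Suppose each bead moves on closed orbits whose period is a nonconstant analytic function of the level. Then an $L^2$ function invariant under the joint flow depends only on the two levels. Indeed, each nonzero Fourier mode in the angle variables is supported on a resonant set, which has measure zero.

**Lemma 1.** *Let $|r|$ and $N_Q(f)$ stay bounded. Along a subsequence, $f$ converges weakly in $H^1(Q)$ to some $\bar f\in\mathcal H$. For continuous $\gamma(h_1)$,*

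$$\int_Q\mu^{ij}(x_0)\,\gamma f^2\to\pi^2\delta_{ij}\int\gamma\,\bar f^2\big|_{h_0=0}\,dx_1 ,$$

*and likewise with the beads exchanged. In particular, $\int_Q\mu(x_k)f^2\lesssim N_Q(f)^2$.*

*Proof.* We have $AU\cdot\nabla f=Lf-\Delta f-F\cdot\nabla f$ with $|F|\lesssim A^{1/4}$. So the limit is invariant under $U$, and lies in $\mathcal H$. Let $f_*$ be $f$ mollified at scale $A^{-1/2}$. The same identity, with the commutator estimate for the Lipschitz field $U$, gives

$$\|f-f_*\|_{L^2(Q)}+\|U\cdot\nabla f_*\|_{L^2(Q)}\lesssim A^{-1/2}.$$

We may assume $\gamma\ge0$. Let $P(x_0)$ and $P_*(x_0)$ be the norms of $f$ and $f_*$ in $L^2(\gamma\,dx_1)$. Both are bounded in $H^1$. The flow of bead 1 preserves $\gamma\,dx_1$, so $\|P-P_*\|_2+\|u\cdot\nabla P_*\|_2\lesssim A^{-1/2}$.

For $h<1/2$, let $p(h)$ be the mean of $P_*$ over the arc of the streamline that faces the middle third of one side of the cell. Then $p$ is bounded and $|p(h)-p(0)|\lesssim h^{1/2}$. Apply Poincaré's inequality on the streamlines $h>A^{-2}$, where $T\lesssim\log A$, and Hölder's inequality on the rest. This gives $\|P-p(h)\|_{L^2(h<1/2)}\lesssim A^{-1/2}\log A$. Interpolating with $L^8$ and using (5),

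$$\int_{h<1/2}\mu\,|P-p(h)|^2\lesssim A^{1/4}(A^{-1/2}\log A)^{2/3}\to0 .$$

Splitting at $h=\delta$ and using (6), we get $\int\mu|P-p(0)|^2\lesssim\delta+o(1)$ for every $\delta$. Compactness of traces identifies the limit of $p(0)$, and $\mu^{ij}$ has mean $\delta_{ij}$. ∎

Next, fix a normalized smooth $\gamma(h_1)$ vanishing near $h_1=0$, and a normalized symmetric bump $\vartheta$ in the middle of each cell side. For a side $e$ of the cell of bead 0, let $\alpha_e=\int_e\int f\,\vartheta\gamma\,dx_1dl$.

**Lemma 2.** *If $|r|$ is bounded, any two sides satisfy*

$$|\alpha_e-\alpha_{e'}|\lesssim\varepsilon\big(\|\nabla f\|_{L^2(Q)}+\|Lf\|_{H^{-1}(Q^+)}\big).$$

*Proof.* Choose $\xi(x_0)$ smooth and constant near each corner. Let its derivative along the cell boundary, in the direction of the flow, be $\vartheta$ on $e$, $-\vartheta$ on $e'$, and zero elsewhere. Test $Lf$ with $\tilde b(\sqrt Ah_0)\,\xi\gamma$, where $\tilde b\in C_c^\infty(0,1)$ and $\int\tilde b=1$. By the coarea formula, the advection term equals

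$$-\sqrt A\,\big[\alpha_e-\alpha_{e'}+O(A^{-1/4}\|\nabla f\|_2)\big].$$

The test function is bounded, its $H^1$ norm is $O(A^{1/4})$, and $|F|\lesssim A^{1/4}$. So the other terms are $O(A^{1/4})$ times the norms on the right-hand side. ∎

The next lemma holds at every elongation, even when the spring is strong enough to open the streamlines. Let $d$ be the lattice distance from $Q$. Let $\partial_iQ'$ be the union of the faces of $Q'$ on which $x_0^i$ or $x_1^i$ lies in $\pi\mathbb Z$.

**Lemma 3.** *For each $\delta>0$ there are $\ell$ and $C_\delta$ such that, for large $A$, every box $Q$, and $i$ maximizing $|r^i|$,*

$$\|f\|^2_{L^2(Q)}\le\delta\sum_{Q'}2^{-d}\|f\|^2_{H^1(Q')}+C_\delta\sum_{d\le\ell}\Big(\|f\|^2_{L^2(\partial_iQ')}+\|Lf\|^2_{H^{-1}(Q'^+)}\Big).$$

*Proof.* Suppose not, and take $i=1$. Translate each bead separately, so that $Q$ is fixed. We obtain a sequence with $\|f\|_{L^2(Q)}=1$, bounded in $H^1_{loc}$, with $Lf\to0$ in $H^{-1}_{loc}$. A weak limit $\bar f$ is nonzero on $Q$ and has zero trace on the hyperplanes $x_k^1\in\pi\mathbb Z$.

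The drift is now $A(u(x_0)+e_A,\,u(x_1)-e_A)+\beta$. Here $e_A$ is constant, $|e_A^1|\ge|e_A^2|$, and $\beta$ is locally bounded uniformly in $A$. If $|e_A|\to\infty$, then $\bar f$ is constant along a direction transverse to those hyperplanes, so $\bar f=0$. We may therefore assume $e_A\to e$. Then $\bar f$ is invariant under the flow of $(u+e,u-e)$.

The field $u+e$ has stream function $H=\psi+e^2x^1-e^1x^2$. On the lines $x^j\in\pi\mathbb Z$ its normal component is the constant $e^j$, so each closed orbit lies inside one cell. Almost every other orbit is unbounded and keeps $e^2x^1-e^1x^2$ bounded. It therefore crosses the lines $x^1\in\pi\mathbb Z$ transversally. Hence $\bar f=0$ almost everywhere outside the set where both beads are on closed orbits.

In a cell with $\psi>0$ (the other sign is analogous), $H$ is strictly superharmonic. It is strictly concave on the square joining the midpoints of the sides, and its Hessian is indefinite outside that square. So it has no local minimum and at most one local maximum, and an index count shows that a closed orbit encloses no saddle. The closed orbits of the cell, if any, thus fill a disc $\Omega$ around one center.

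The boundary of $\Omega$ lies on a level $H=H_*$ and contains a critical point. The period diverges there, so it is not constant. Consequently $\bar f$ depends only on the two levels in $\Omega_0\times\Omega_1$.

It also vanishes when either level equals its boundary value. For $e=0$ this is the trace condition. For $e\ne0$, each $\partial\Omega_k$ contains a regular arc inside the cell, and $\bar f=0$ on the outer side of that arc.

Now test $Lf$ with smooth functions of the two stream functions associated with $\pm e_A$. Take them to vanish near the boundary levels and to be constant near the centers, and extend them by zero outside $\Omega_0\times\Omega_1$. The fast drift annihilates them, so in the limit

$$\int(\nabla\bar f\cdot\nabla\phi-\phi\,\beta\cdot\nabla\bar f)=0 .$$

By Hardy's inequality at the boundary levels, this extends to $\phi=(\pm\bar f-t)_+$ on $\Omega_0\times\Omega_1$, for $t\ge0$. These are the only test functions used in the proof of the weak maximum principle ([11], Theorem 8.1). That proof gives $\bar f=0$ on $Q$, a contradiction. ∎

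*The averaged generator.* Let $\eta\in C_c^\infty(\mathbb R^4)$. Let $a(h_0,h_1)$ be smooth, with $a_k=\partial a/\partial h_k$ vanishing near $h_k=0$ and $h_k=1$. Evaluate $\eta$ at $(\varepsilon\Phi(x_0),\varepsilon\Phi(x_1))$ and set

$$\zeta=\eta\Big[a-\frac1A\sum_k{\rm sgn}\,\psi(x_k)\;a_k\,F_k\times(x_k-c_k)\Big].$$

Put $\beta_k=-\kappa(x_k-c_k)$. Let ${\rm av}$ and ${\rm av}_k$ be the unweighted analogues of $\langle\cdot\rangle$ and $\langle\cdot\rangle_k$. For a function $n$ of $(h_0,h_1)$, define

$$\mathcal B_Q(n)=\eta\,{\rm av}\big[\nabla n\cdot(a\beta-\nabla a)\big]+\sum_k{\rm av}_k(na)\big[\Delta_k\eta-\kappa\,{\rm div}_k\big((y_{k'}-y_k)\eta\big)\big].$$

In this formula $\eta$ and its derivatives are taken at $(y_0,y_1)$. Let $\Pi$ be the orthogonal projection of $H^1(Q)$ onto $\mathcal H$.

**Lemma 4.** *Suppose $\varepsilon^4\sum N_Q(f)^2$, summed over any bounded set of $(y_0,y_1)$, stays bounded. For $n=f$ or $n=f^2$, let $n_Q=\Pi f$ or $(\Pi f)^2$ respectively. Then*

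$$\varepsilon^4\int\zeta\,Ln=(\pi\varepsilon)^4\sum_Q\mathcal B_Q(n_Q)+o(1).$$

*The same holds for periodic $f$ on the quotient space, with $\eta$ a compactly supported function of $r$ and with $\varepsilon^2$ in place of $\varepsilon^4$.*

*Proof.* By polarization it suffices to treat $n=f^2$. The adjoint is $L^*=\Delta-(AU+F)\cdot\nabla+4\kappa$. Since $F_k\cdot\nabla\psi=F_k\times u$, the correction term in $\zeta$ cancels the large term $\eta F\cdot\nabla a$. What remains is

$$\begin{aligned}L^*\zeta={}&\eta\Big[\Delta a-{\rm div}(a\beta)+\kappa\sum_k{\rm sgn}\,\psi(x_k)\,a_k\,u(x_{k'})\times(x_k-c_k)\Big]\\&+a\sum_k\Big[\mu^{ij}(x_k)\,\partial_{k,i}\partial_{k,j}\eta-\varepsilon F_k^j\,\partial_j\Phi^i(x_k)\,\partial_{k,i}\eta\Big]+E .\end{aligned}$$

Using $|F|\lesssim A^{1/4}$ and $\Delta\Phi=Au\cdot\nabla\Phi$, the remainder $E$ is bounded by a constant times the sum over beads of

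$$\varepsilon|\nabla\Phi|+|u\cdot\nabla\Phi|+A^{-3/4}\mu+A^{-1/2}.$$

It is negligible by (5), (6) and (8). Apply (9) to the term containing $\partial_j\Phi^i$, and share each face equally between its two boxes.

Each box now contributes a quadratic form in $f$. Consider a sequence with $N_Q(f)$ bounded. Lemma 1 and (6) give the limit of the $\mu^{ij}$ term, and compactness gives the limits of the others. The term with $u(x_{k'})$ disappears, because $u$ has zero mean on a closed streamline. Integrating $\Delta a-{\rm div}(a\beta)$ by parts leaves the boundary terms $2\kappa\eta\,{\rm av}_k(na)$, which complete the divergence in $\mathcal B_Q$.

So the contribution of the box differs from $\pi^4\mathcal B_Q(n_Q)$ by $o(1)$ along every such sequence. By homogeneity the difference is $o(1)N_Q(f)^2$ uniformly, and we sum over boxes. ∎

Let $\mathcal G(r)$ be the Gaussian density with covariance $\kappa^{-1}I$. We choose $a=m(h_0)m(h_1)\theta/Z^2$ with $\theta\in\mathcal H$, and $\eta=\mathcal G\varphi$. The equation $qm'=2\kappa Sm$ says that $m\beta_k-\nabla m$ has zero flux through every streamline. Hence

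$$\mathcal B_Q(n)=\mathcal G\Big[-\varphi\langle\nabla n\cdot\nabla\theta\rangle+\frac1Z\sum_k\langle n\theta\rangle_k\Lambda_k\varphi\Big],\qquad\Lambda_k=\Delta_k+\kappa(y_{k'}-y_k)\cdot\nabla_k .\tag{10}$$

These $a$ and $\eta$ must be approximated before Lemma 4 applies. We cut off $\eta$ at large $|r|$ and approximate $a$ in $H^1$. For $\theta=1$, the only case used with $n=f^2$, we approximate $a$ by positive functions in $W^{1,4}\cap L^\infty$. All functions below obey polynomial bounds in $r$, in mean square over boxes and uniformly in $A$. The approximation error therefore tends to zero uniformly in $A$. It is understood that we let $A\to\infty$ first and then remove the approximation.

*A uniform estimate.* For periodic functions, with sums over boxes modulo the period, set $W_Q=(1+|r|^2)^{-s}$ and

$$\|f\|_s^2=\varepsilon^2\sum W_Q\|f\|^2_{H^1(Q)},\qquad[\phi]_s^2=\varepsilon^2\sum W_Q\|\phi\|^2_{H^{-1}(Q^+)} .$$

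Write also $\|f\|_{(R)}^2=\varepsilon^2\sum_{|r|\le R}\|f\|^2_{L^2(Q)}$.

**Lemma 5.** *Let $s$ be large enough, depending on $\kappa$. For large $A$, every real $\lambda$, and every smooth periodic $f$ with $f,\nabla f=O(1+|x_1-x_0|^5)$,*

$$|\lambda|+\inf_{c\in\mathbb R}\|f-c\|_s\lesssim[Lf-\lambda]_s .$$

*Proof.* Let $\rho=\varepsilon(\Xi(x_1)-\Xi(x_0))$ and $W=(1+|\rho|^2)^{-s}$. We start from

$$\int|\nabla f|^2W=\tfrac12\int f^2L^*W-\int fW\,Lf .$$

By (7), (8) and one integration by parts, the part $(\Delta-AU\cdot\nabla)W$ contributes at most

$$C_s\sum W_Q(1+|r|)^{-1}\|f\|_{H^1(Q)}^{3/2}\|f\|_{L^2(Q)}^{1/2}.$$

The spring gives

$$-F\cdot\nabla W=-2s\kappa\,W\frac{\rho^i\rho^j}{1+|\rho|^2}\sum_k\partial_j\Xi^i(x_k)+O\Big(\varepsilon W\sum_k\nu(x_k)\Big).$$

By (9) this is, up to negligible errors, a negative term on the faces. Young's inequality now yields, for some $R=R(s)\ge2$,

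$$\begin{aligned}\|f\|_s^2+c_1s\,\varepsilon^2\sum_{Q,i}\frac{W_Q\,(r^i)^2}{1+|r|^2}\|f\|^2_{L^2(\partial_iQ)}\le{}&C_1\varepsilon^2\sum W_Q\|f\|^2_{L^2(Q)}\\&+C_s\big(\|f\|_{(R)}^2+[Lf]_s^2\big).\end{aligned}$$

The constants $c_1,C_1>0$ do not depend on $s$.

Multiply Lemma 3 by $W_Q$ and sum over $|r|>R$. For large $A$, the weights of two boxes at distance $d$ differ by at most a factor $(3/2)^d$. Choose $\delta$ small compared with $1/C_1$, and then $s$ so large that the face terms are absorbed. We obtain

$$\|f\|_s\lesssim[Lf]_s+\|f\|_{(R)} .\tag{11}$$

Suppose now that the lemma fails. There is then a sequence with $|\lambda|+\|f\|_s=1$ and $[Lf-\lambda]_s\to0$, where $f$ has zero mean on $|r|\le R$. Use Lemma 4 with $\theta=\varphi=1$, for which (10) vanishes.

The choice $n=f$ gives $\lambda\to0$, so $[Lf]_s\to0$. For $n=f^2$ we have $Ln=2|\nabla f|^2+2fLf$. The last term is negligible, because $\|f\zeta\|_{H^1(Q)}\lesssim N_Q(f)$ by Lemma 1. Since $\zeta\gtrsim\eta$, it follows that $\nabla f\to0$ in mean square on every bounded range of $r$.

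By Poincaré's inequality, $f$ is then close in mean square to the side averages $\alpha_e$. Adjacent cells share a side, so Lemma 2 shows that these averages change by $o(\varepsilon)$, in mean square, when bead 0 moves by one cell. The discrete Poincaré inequality over $O(1/\varepsilon)$ cells makes $f$ asymptotically independent of $x_0$. The same argument applies to $x_1$. Thus $\|f\|_{(R)}\to0$, and (11) gives a contradiction. ∎

*Proof of Theorem 1.* For fixed $A$ the noise is nondegenerate, and every power of $1+|x_1-x_0|^2$ is a Lyapunov function. The process on the quotient is therefore geometrically ergodic [12]. A smooth centered right-hand side of polynomial growth gives a Poisson solution of the same growth. By elliptic estimates, its gradient grows by at most one more power.

Let $\hat Y=\varepsilon(\Xi^1(x_0)+\Xi^1(x_1))/2$. By reflection symmetry $L\hat Y$ has zero stationary mean, so we can solve $L\chi_1=-L\hat Y$ with $\chi_1$ periodic. Then $f_1=\hat Y+\chi_1$ is a martingale along trajectories, and $D/D_b$ is the stationary mean of $|\nabla f_1|^2$. Hence there is a periodic $\chi_2$ such that $f_2=\hat Y^2+2\hat Y\chi_1+\chi_2$ satisfies $Lf_2=2D/D_b$. Explicitly,

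$$L\chi_2=2D/D_b-2|\nabla\hat Y|^2-4\nabla\hat Y\cdot\nabla\chi_1-2\chi_1L\hat Y .$$

By (7) and (8), $[L\hat Y]_s$ is bounded. Lemma 5 then bounds $\|\chi_1\|_s$, after a choice of additive constant. The same inequalities bound the last three terms above in $[\cdot]_{s+1}$. So $D/D_b$ and $\|\chi_2\|_{s+1}$ are bounded too, and Lemma 4 applies to $f_2$.

Let $Y=(y_0+y_1)/2$. Along the periodic translates of a box,

$$\Pi f_2=(Y^1)^2+\alpha Y^1+\alpha',$$

where $\alpha,\alpha'\in\mathcal H$ are bounded in weighted mean square. The minimizer $w$ of (2) satisfies

$$\langle\nabla n\cdot\nabla w\rangle+\frac\kappa Z\sum_k\big\langle n(w+\tfrac12\varsigma_k)\big\rangle_k=0\qquad(n\in\mathcal H).\tag{12}$$

Take $g(Y)\in C_c^\infty(\mathbb R^2)$ with $\int g=1$, and denote $\partial/\partial Y^1$ by a prime. Add (10) for the two choices $(\theta,\varphi)=(1,g)$ and $(w,r^1g')$. In these variables,

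$$\Lambda_k=\tfrac14\Delta_Y+\varsigma_k\nabla_Y\cdot\nabla_r+\Delta_r-\kappa r\cdot(\nabla_r+\tfrac12\varsigma_k\nabla_Y).$$

The terms proportional to $g'$ cancel by (12). Terms with a $Y^2$ derivative of $g$, or with $g'''$, integrate to zero against $\Pi f_2$. What remains is

$$\frac{\mathcal G\,g''}Z\sum_k\Big\langle n\Big[\tfrac14+\varsigma_kw\big(1-\tfrac12\kappa(r^1)^2\big)\Big]\Big\rangle_k,\qquad n=\Pi f_2 .$$

Now $\int g''n\,dY=2$, and $\kappa(r^1)^2$ has Gaussian mean 1. Lemma 4 thus gives

$$\frac D{D_b}\to\frac1Z\sum_k\big\langle\tfrac12\varsigma_k(w+\tfrac12\varsigma_k)\big\rangle_k=\Gamma .$$

The last equality is (12) with $n=w$.

For the stationary state, let $O$ be a smooth function, $2\pi$-periodic in each bead, times a smooth function of $\varepsilon(x_1-x_0)$ of at most quadratic growth. Solve $Lf=\lambda-O$, where $\lambda$ is the stationary mean of $O$. Lemma 5 bounds $f$. Lemma 4 with $\theta=\varphi=1$ shows that $\lambda$ tends to the mean of $O$ under the weight $m(h_0)m(h_1)\mathcal G$, as claimed.

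It remains to estimate $\Gamma$. The trial function $w=0$ gives $\Gamma\le1/(2Z)$, and $Z>1$. Next take $w=[1/m(h_0)-1/m(h_1)]/6$. We have $\langle m^{-2}\rangle\le\langle m^{-1}\rangle=1/Z$, and

$$\frac1\kappa\langle|\nabla m^{-1}|^2\rangle=\frac2{\pi^2Z}\int S\,d(-1/m)\le\frac2Z .$$

This gives $\Gamma\le1/(3Z)+5/(18Z^2)$.

For a lower bound, let $P(h)$ be the probability of $\{|\psi|>h\}$ under the density $m/(\pi^2Z)$. Let $v(h_k)$ be the average of $w$ over the other bead. Then $\langle w\rangle-v(0)=\int v'P\,dh$, and the Cauchy–Schwarz inequality gives

$$(\langle w\rangle-v(0))^2\le\frac J\kappa\langle|\nabla_kw|^2\rangle,\qquad J=\frac Z2\int_0^1\frac{\pi^2P^2}S\,d(-1/m).$$

The two terms of bead $k$ in (2) therefore total at least $(\langle w\rangle+\varsigma_k/2)^2/(Z+J)$. Altogether,

$$\frac1{2(Z+J)}\le\Gamma\le\min\Big\{\frac1{2Z},\ \frac1{3Z}+\frac5{18Z^2}\Big\}.\tag{13}$$

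Note that $\pi^2P^2/S\le m(1)/Z$. As $\kappa\to0$ we get $Z\to1$ and $J\to0$, so $\Gamma\to1/2$.

As $\kappa\to\infty$, Laplace's method at $h=1$, where $T=2\pi$ and $2S/q=1$, gives $Z\sim2e^{B\kappa}/(\pi\kappa)$. In particular $m(1)/Z=O(\kappa)$. The measure $d(-1/m)$ has total mass tending to 1, and mass at most $e^{-\kappa\delta}$ outside $[0,\delta]$. On $[0,\delta]$ we have $P\to1$, and $S(0)=\pi^2$. Hence $J/Z\to1/2$, and (13) proves (4). ∎

We turn to shear flows, and restore $D_0$. Here the number of beads can be arbitrary. Let ${\bf u}=(v(y,t),0)$, where $y$ is the transverse coordinate and

$$v=\sum_{p\ne0,\ \omega}v_{p\omega}\,e^{i(py+\omega t)}$$

is nonzero, smooth, and periodic in $y$ and $t$.

**Theorem 2.** *For every connected network of $N\ge2$ identical beads and Hookean springs, $D$ is strictly smaller than the eddy diffusivity of the rigid particle, whose bare diffusivity is $D_0/N$.*

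*Proof.* As in [5], the transverse motion does not feel the flow, and it is reversible. Let $\sigma_p$ be the spectral measure of $V_p=N^{-1}\sum_ne^{ipy_n}$ for minus its generator. The spring forces cancel in the equation for $X$, so the Taylor formula reads

$$D=\frac{D_0}N+\sum_{p,\omega}|v_{p\omega}|^2\int\frac\lambda{\lambda^2+\omega^2}\,\sigma_p(d\lambda).\tag{14}$$

For the rigid particle, $\sigma_p$ is a unit mass at $\lambda_p=D_0p^2/N$. For the network, the transverse center of mass diffuses independently of the internal modes, so $\sigma_p$ is supported in $[\lambda_p,\infty)$. Its first moment is the Dirichlet form of $V_p$:

$$\int\lambda\,\sigma_p(d\lambda)=D_0\,\mathbb E|\nabla V_p|^2=\lambda_p .$$

Each integral in (14) is therefore at most $\lambda_p/(\lambda_p^2+\omega^2)$, the rigid value. Equality would force $\sigma_p$ to be the unit mass at $\lambda_p$. This is impossible, since its total mass is $\mathbb E|V_p|^2<1$. ∎

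For the dumbbell, (14) is explicit. With $\alpha=D_0p^2/(4K)$, the autocorrelation of $V_p$ is $e^{-\lambda_pt-\alpha}\cosh(\alpha e^{-2Kt})$. So $\sigma_p$ has masses $e^{-\alpha}\alpha^{2n}/(2n)!$ at the points $\lambda_p+4nK$, $n\ge0$. Elasticity does speed up decorrelation, but the accompanying loss of amplitude outweighs this gain at every frequency.

In conclusion, the depletion observed in [1] is now a theorem for fast steady cellular flows and for periodic shear flows, steady or not. In the cellular flow the barrier is $BK/D_0$, and by (3) and (4) the infimum of $D/D_r$ over $K$ tends to zero as $A\to\infty$. In shear flows the enhancement suggested in [1] cannot occur.

Theorem 1 keeps $K/D_0$ fixed and gives no rate of convergence. In its regime the root-mean-square elongation, $(2D_b/K)^{1/2}$, spans many cells, however small the polymer is at rest. Polymers that stay shorter than a cell, longer chains in cellular flows, and oscillating rolls remain open.
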